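\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\Be}{\mathcal{B}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\PU}{PU}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\title{Realising baskets on canonical 3-folds}
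\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The plurigenera of a canonical 3-fold are determined by $\chi=\chi(\omega)$, the second plurigenus and a basket of singularities. We ask which such data occur, and answer the question asymptotically, for every basket, when the slope $K^3/\chi$ lies between $12$ and the Miyaoka--Yau bound $64$. In this range all data with $\chi$ large occur, on quasismooth 3-folds with Gorenstein canonical ring. The number of points in the basket may grow linearly with $\chi$. The proof moves through the geography by transitions at isolated double points, the simplest of which is a K3 transition.
\end{abstract}

\section{Introduction}
Let $X$ be a canonical 3-fold over $\CC$, so that $K_X$ is ample and the singularities are canonical and $\QQ$-factorial. By Reid's formula \cite{YPG}, the Hilbert series of the canonical ring $R(X,K_X)$ depends only on a triple $(\chi,P_2,\Be)$. Here $\chi=\chi(\omega_X)=-\chi(\Oh_X)$, $P_2=h^0(2K_X)$, and the basket $\Be$ is a finite list of terminal quotient singularities $\frac1r(1,-1,b)$, with $0<b<r$ and $b$ prime to $r$. The volume is given by
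\begin{equation}\label{eq!RR}
K^3=2(P_2-3\chi)-\sum_{\Be}\frac{b(r-b)}r .
\end{equation}
We call any two integers together with a basket a \emph{triple}, and use \eqref{eq!RR} to define its volume.

The basic existence problem is to decide which triples come from a canonical 3-fold. Many restrictions are known, especially for small volume \cite{Chen-Chen}, and the minimal volume has recently been determined \cite{BDY}. On the constructive side there are the lists of weighted complete intersections and Pfaffians \cite{Fletcher,Chen3,BKZ}, and the weighted blowups of Chen, Jiang and Li \cite{CJL}. The Chern ratios of 3-folds have been studied by Hunt \cite{Hunt} and others \cite{Chang,TN,GaMu}. We know of no earlier construction in which an arbitrary basket is prescribed along with $\chi$ and $P_2$.

Coughlan \cite{Coughlan} proposed attacking the problem with \emph{K3 transitions}. One lets a known 3-fold acquire the cone over a K3 surface, resolves, and arrives at a new triple. He carried this out among the 137 known families of codimension $\le3$. We enlarge the supply of transitions and perform a great many of them simultaneously.

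\subsection{The realisation theorem}
\begin{thm}\label{thm!main}
For every $\ep>0$ there is a $\delta>0$ with the following property. Let $(\chi,P_2,\Be)$ be any triple such that
\[(12+\ep)\chi\le K^3\le(64-\ep)\chi\qquad\text{and}\qquad 1+\sum_{\Be}r^{12}\le\delta\chi .\]
Then there is a canonical 3-fold $X$ with these invariants, whose singularities are exactly the points of $\Be$, and with $H^1(\Oh_X)=H^2(\Oh_X)=0$. In particular $X$ is quasismooth and $R(X,K_X)$ is Gorenstein. If $K^3\le(48-\ep)\chi$, then $X$ can be taken simply connected.
\end{thm}

\begin{exa}
Fix any basket, say the single point $\frac1{101}(1,-1,37)$, and fix $\ep>0$. Then all but finitely many pairs of positive integers with $(9+\ep)\chi\le P_2\le(35-\ep)\chi$ occur with this basket.
\end{exa}

\subsection{Sharpness}
The Miyaoka--Yau inequality \cite{Yau,GKPT} on a minimal model, combined with Reid's formula for $K\cdot c_2$, reads
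\[K^3\le64\chi+\frac83\sum_{\Be}\Big(r-\frac1r\Big).\]
So the constant $64$ is optimal for every basket.

The theorem allows a number of singular points proportional to $\chi$, and this order of growth is also optimal. Indeed, \eqref{eq!RR} gives $\#\Be\le4P_2$ when $\chi\ge0$. The $74$-canonical map is birational \cite{Chen-Chen}, so $P_2\le P_{74}\le74^3K^3+3$. We make no such claim for the exponent of $r$.

If $H^1(\Oh_X)=H^2(\Oh_X)=0$ and $\chi$ is large, the Noether inequality \cite{CCJ} says that $K^3\ge\frac43\chi-2$. Thus for each basket, Theorem \ref{thm!main} asymptotically realises at least $39/47$ of the triples that these two inequalities permit. It leaves open the slopes between $\frac43$ and $12$, and the triples with small $\chi$.

\subsection{Volumes and the web}
The volumes of 3-folds of general type are bounded away from zero, so not all positive rational numbers occur. They all do once they are large compared with their denominators.

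\begin{cor}\label{cor!volumes}
There is a constant $C$ with the following property. Let $v$ be a rational number, and write its denominator as a product of pairwise coprime prime powers $q_i$. If $v\ge C(1+\sum q_i^{13})$, then $v$ is the volume of a simply connected canonical 3-fold. In particular, the gaps between consecutive volumes near a large number $v$ are at most $\exp(-cv^{1/14})$, for a constant $c>0$.
\end{cor}

The \emph{web} of \cite{Coughlan} is the graph formed by the families of canonical 3-folds and the K3 transitions between them. That paper asks whether it is connected.

\begin{cor}\label{cor!web}
The web has infinitely many connected components containing simply connected quasismooth 3-folds with Gorenstein canonical ring.
\end{cor}

\subsection{The construction}
Our model is Persson's work on surfaces \cite{Persson}, where double covers are adjusted by imposing singular points on the branch curve. As in \cite{Sommese,RU}, the highest slopes come from a ball quotient. Two further things are needed here.

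The first is a transition that adds a single prescribed point to the basket and nothing else. The second concerns slopes near $64$. There the branch divisor has to be very small compared with the canonical class, and yet it must accept independent singularities at a number of points proportional to $\chi$. All our transitions take place at hypersurface singularities, so the conjecture of \cite{Coughlan} on smoothing K3 cones is neither used nor addressed.

Section \ref{sec!local} constructs the transitions locally, and Section \ref{sec!global} imposes them on a double cover. Section \ref{sec!start} supplies the 3-folds from which we start. The theorem and its corollaries are proved in Section \ref{sec!proof}.

\section{Local models for transitions}\label{sec!local}
We describe a transition by its effect on the base of a double cover. We use \cite{CLS} for toric geometry.

\begin{dfn}
A \emph{local model} is a pair $(T,F)$ as follows. The variety $T$ is a simplicial toric 3-fold with isolated singularities. It has a projective birational toric morphism $\si\colon T\to\AA^3$ that is an isomorphism over $\AA^3\setminus0$. The divisor $F$ is an effective exceptional Weil divisor such that
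\begin{enumerate}
\item $-F$ and $K_T-F$ are $\si$-ample;
\item $2F$ is Cartier, but $F$ is not Cartier at any singular point of $T$.
\end{enumerate}
The \emph{size} $n$ of the model is the largest coefficient of $F$.
\end{dfn}

The associated singularity is $w^2=f$, for a general $f$ in the ideal $\si_*\Oh_T(-2F)$. The transition replaces it by a double cover of $T$.

We take $K_T$ to be exceptional, hence effective, and put $F'=F-K_T$. This divisor is effective by the negativity lemma, and its coefficients are at most $n$. The \emph{cost} of the model is the pair
\[c=\dim\Oh_{\AA^3}/\si_*\Oh_T(-F'),\qquad d=(F')^3.\]

Let $\mm$ be the ideal of the origin, and let $D$ be an effective exceptional divisor with coefficients at most $N$. Then
\begin{equation}\label{eq!power}
\mm^N\subset\si_*\Oh_T(-D).
\end{equation}
If $-D$ is $\si$-ample and Cartier, the ideal $\si_*\Oh_T(-D)$ generates $\Oh_T(-D)$, since $T$ is toric. Its multiplicity is then $D^3$. Applying these remarks to $F'$ and to a Cartier multiple of $F'$ gives
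\begin{equation}\label{eq!cost}
0\le c\le n^3,\qquad0\le d\le n^3.
\end{equation}

\begin{exa}\label{ex!ordinary}
Let $T$ be the blowup of the origin, with exceptional divisor $E$, and let $F=nE$ with $n\ge3$. Then $F'=(n-2)E$, so $c=\binom n3$ and $d=(n-2)^3$. For $n=3,4,5$ the costs are
\[(1,1),\qquad(4,8),\qquad(10,27).\]
For $n=3$ the exceptional surface of the double cover is a K3 surface of degree $2$, as in a K3 transition.
\end{exa}

\begin{prop}\label{prop!model}
For each singularity $\frac1r(1,-1,b)$ there is a local model of size at most $224r^4$ in which $T$ has exactly one singular point. This point has type $\frac1{2r}(1,-1,b')$, with $b'\equiv\pm b\bmod r$.
\end{prop}

\begin{proof}
Put $R=2r$. Replace $b$ by $2r-b$ if it is odd, and by $r+b$ if it is even. Then $r<b<R$ and $b$ is prime to $R$.

\emph{A triangulation.} Let $\Pi\subset\RR^2$ be the triangle with vertices $(0,0)$, $(1,R)$, $(b,R)$, and let $q(p)=p_1^2+p_1p_2+p_2^2$. The lower convex hull of the points $(p,q(p))$, for $p\in\Pi\cap\ZZ^2$, is the graph of a convex piecewise linear function $\psi$ on $\Pi$.

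Since $q$ is strictly convex, every lattice point in a maximal domain of linearity is a vertex of that domain. Such a lattice polygon is a unimodular triangle or a unimodular parallelogram. If $u,v$ is a basis of $\ZZ^2$, then
\[q(p+u+v)-q(p+u)-q(p+v)+q(p)\equiv\det(u,v)\equiv1\pmod 2,\]
so parallelograms do not occur. We therefore have a unimodular triangulation of $\Pi$.

On $\Pi$ we have $0\le q\le3R^2$, and the edges have coordinates of absolute value at most $R$. By Cramer's rule, the partial derivatives of $\psi$ on each triangle are at most $6R^3$ in absolute value.

\emph{The fan.} Let $e_1,e_2,e_3$ be the standard basis of $\ZZ^3$, and put $v_p=(1,p_1,p_2)$. Subdivide the positive octant into the cones $\langle v_p,v_{p'},v_{p''}\rangle$ over the triangles, together with
\begin{gather*}
\langle e_1,v_{(b,R)},e_2\rangle,\qquad\langle e_1,v_{(1,R)},e_3\rangle,\qquad\langle v_{(b,R)},e_2,e_3\rangle,\\
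\langle v_{(i,R)},v_{(i+1,R)},e_3\rangle\quad(1\le i<b).
\end{gather*}
Let $T$ be the corresponding toric variety. Apart from $v_{(0,0)}=e_1$, all the $v_p$ lie in the interior of the octant, so $\si$ is an isomorphism over $\AA^3\setminus0$. All cones are unimodular except the first one displayed. For that cone, the relation $e_3=(v_{(b,R)}-e_1-be_2)/R$ shows that the singularity is $\frac1R(1,-1,b)$.

\emph{The divisor.} For an integer $\lambda>6R^3$, let $\psi_\lambda$ be the function that is linear on each cone, with $\psi_\lambda(v_p)=q(p)$ and $\psi_\lambda(e_2)=\psi_\lambda(e_3)=\lambda$. We check that it is strictly convex across each interior wall.

Over the interior edges of the triangulation this holds by construction. Over the edges on the boundary of $\Pi$ it holds because $\lambda$ exceeds the partial derivatives of $\psi$. The remaining walls have the relations
\begin{gather*}
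e_1+v_{(2,R)}+Re_3=2v_{(1,R)},\qquad v_{(i-1,R)}+v_{(i+1,R)}=2v_{(i,R)}\quad(1<i<b),\\
v_{(b-1,R)}+e_2=v_{(b,R)},\qquad e_1+be_2+Re_3=v_{(b,R)}.
\end{gather*}
In each case the values of $\psi_\lambda$ on the left add up to more than the value on the right. For the second relation this is the strict convexity of $q$, and for the others it follows from $\lambda>6R^2\ge2\max_\Pi q$.

Let $E_p$ be the divisor of $v_p$. Subtracting the linear function $\lambda(x_2+x_3)$ from $\psi_\lambda$, we see that $-F_\lambda$ is $\si$-ample, where
\[F_\lambda=\sum_{p\ne0}\big(\lambda(p_1+p_2)-q(p)\big)E_p .\]
Since $K_T=\sum_{p\ne0}(p_1+p_2)E_p$, we have $K_T-F_\lambda=-F_{\lambda-1}$.

Choose $\lambda\equiv b+r\bmod R$ with $6R^3+1<\lambda\le7R^3$, and take $F=F_\lambda$. Then condition 1 holds. An exceptional divisor is Cartier at the singular point exactly when $R$ divides its coefficient along $E_{(b,R)}$. For $F$ this coefficient is congruent to $b(\lambda-b)\equiv r\bmod R$, which gives condition 2. Finally, the size is at most $2R\lambda\le14R^4=224r^4$.
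\end{proof}

\section{Performing many transitions at once}\label{sec!global}
In this section $Z$ is a smooth projective 3-fold, $\pi\colon Z\to\PP^3$ is a generically finite morphism, and $M$ is the pullback of a hyperplane. We are also given a base point free divisor $H$ whose linear system maps $Z$ birationally onto its image.

The point is that all the jets can be supplied by $M$. A single copy of $H$ is enough to tell apart the sheets of $\pi$, however high the order of the jets.

\subsection{Interpolation}
The first lemma is an instance of Dumnicki's method of cutting diagrams \cite{Dumnicki}.

\begin{lemma}\label{lem!interp}
Let $\ell,N_1,\dots,N_k$ be positive integers with $\sum N_i^3\le(\ell/12)^3$. For general points $p_i\in\PP^3$, put $J=\prod\mm_{p_i}^{N_i}$. Then $H^0(\Oh(\ell))\to H^0(\Oh(\ell)\otimes\Oh/J)$ is surjective and $J(\ell)$ is globally generated.
\end{lemma}

\begin{proof}
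Suppose first that the $N_i$ and $a$ are powers of $2$, with $\sum N_i^3\le a^3$. We claim that the monomials with exponents in the cube $[0,a)^3$ span $\Oh/J$, for general $p_i\in(\CC^*)^3$. This is clear for one point.

If there are several points, then all $N_i\le a/2$. Taking the $N_i$ in decreasing order, we can divide the points into eight groups, each with $\sum N_i^3\le(a/2)^3$. Assign to each group one of the eight subcubes of side $a/2$. Monomials are units on the torus, so by induction each subcube spans the jets of its own group.

It remains to merge two boxes, where the first exponent, say, is larger throughout the second box than anywhere in the first. In each box choose monomials giving a basis of the corresponding jets. Multiply the first coordinate of all points belonging to the second box by $t$. The determinant of the combined interpolation problem is then a polynomial in $t$. By Laplace expansion, its leading coefficient is, up to sign, the product of the two separate determinants. It is therefore nonzero for general $t$. Merging in each of the three directions proves the claim.

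In general, round each $N_i$ up to a power of $2$, and choose $a$ with $\ell/6\le a<\ell/3$. The claim shows that forms of degree $\ell-1$ surject onto $\Oh/J$. Hence $J$ is $\ell$-regular, and both statements follow.
\end{proof}

\begin{lemma}\label{lem!generate}
Keep the assumptions of Lemma \ref{lem!interp}, and choose one point $z_i\in Z$ over each $p_i$. Let $\Ii\subset\Oh_Z$ be any ideal containing $\prod\mm_{z_i}^{N_i}$. Then $\Ii\otimes\Oh_Z(H+\ell M)$ is globally generated.
\end{lemma}

\begin{proof}
Since the $p_i$ are general, $\pi$ is finite and \'etale over each of them, and $W=H^0(Z,H)$ separates the points of $\pi^{-1}(p_i)$. The sections in $W\otimes H^0(J(\ell))$ generate the twist of $J\Oh_Z\subset\Ii$. So we only need to generate $\Ii/J\Oh_Z$, which is supported over the $p_i$.

Fix $i$ and put $\Lambda=\Oh_{\PP^3}/\mm_{p_i}^{N_i}$. By Lemma \ref{lem!interp}, every element of $W\otimes\Lambda$ lifts to an element of $W\otimes H^0(\Oh(\ell))$ that vanishes to order $N_j$ at $p_j$ for all $j\ne i$.

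After trivialising the line bundles, each point $z$ over $p_i$ gives a surjective $\Lambda$-linear map
\[\ev_z\colon W\otimes\Lambda\to\Oh_Z/\mm_z^{N_i}\cong\Lambda .\]
For $z\ne z_i$, the pair $(\ev_{z_i},\ev_z)$ maps onto $\Lambda^2$ by Nakayama's lemma. Hence the submodule $\ev_{z_i}^{-1}(\Ii_{z_i}/\mm_{z_i}^{N_i})$ generates $\Ii/J\Oh_Z$ both at $z_i$ and at $z$. The lifts of its elements are sections of $\Ii\otimes\Oh_Z(H+\ell M)$.
\end{proof}

\subsection{The double cover}
\begin{prop}\label{prop!cover}
Assume that $K_Z$ and $L_0=H+\ell M$ are ample, and that $H^1(\Oh_Z)=H^2(\Oh_Z)=0$. Take a finite list of local models $(T_i,F_i)$ from Example \ref{ex!ordinary} and Proposition \ref{prop!model}, with sizes $n_i$ and costs $(c_i,d_i)$. Suppose that
\[\sum n_i^3\le(\ell/24)^3 .\]
Then there is a canonical 3-fold $X$ with $H^1(\Oh_X)=H^2(\Oh_X)=0$ and
\[\chi(\omega_X)=\chi(K_Z)+\chi(K_Z+L_0)-\sum c_i,\qquad K_X^3=2(K_Z+L_0)^3-2\sum d_i .\]
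It has one point $\frac1r(1,-1,b)$ for each model taken from Proposition \ref{prop!model}, and no other singularities. If $Z$ is simply connected, then so is $X$.
\end{prop}

\begin{proof}
Choose general points $p_i\in\PP^3$ and a point $z_i$ over each. Affine coordinates centred at $p_i$ are \'etale coordinates at $z_i$. Use them to glue in the modifications $T_i\to\AA^3$, obtaining a projective birational morphism $\si\colon Z'\to Z$. Put
\[F=\sum F_i,\qquad F'=\sum F_i',\qquad L=\si^*L_0-F.\]

By \eqref{eq!power} and Lemma \ref{lem!generate} with $N_i=2n_i$, the divisor $\si^*L_0-2F$ is base point free. It is also $\si$-ample. A nef and $\si$-ample divisor becomes ample on adding the pullback of an ample divisor. Thus $2L$ is an ample, base point free Cartier divisor.

Next choose $e>0$ such that $eF'$ is Cartier. The same lemma, with $N_i=en_i$ and with $e\ell$ in place of $\ell$, shows that $\si^*(H+e\ell M)-eF'$ is base point free. Hence $\si^*L_0-F'$ is nef and $\si$-ample, and
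\[K_{Z'}+L=\si^*K_Z+(\si^*L_0-F')\]
is ample.

A general $D\in|2L|$ is smooth and avoids the singular points of $Z'$. Let
\[\rho\colon X=\Spec_{Z'}\big(\Oh_{Z'}\oplus\Oh_{Z'}(-L)\big)\to Z'\]
be the double cover that it defines. Then $X$ is smooth over the smooth locus of $Z'$. At a singular point $\CC^3/\mu_{2r}$ of $Z'$, the class of $L$ has order two, so $\rho$ is locally $\CC^3/\mu_r\to\CC^3/\mu_{2r}$. This gives a single point $\frac1r(1,-1,\pm b)$ of $X$, and the sign does not affect its type. As $K_X=\rho^*(K_{Z'}+L)$, we obtain a canonical 3-fold with the stated singularities and volume.

The singularities of $Z'$ are rational, and $H^j(Z',\Oh_{Z'}(-L))=0$ for $j<3$ by Kawamata--Viehweg vanishing. Hence $H^j(\Oh_X)=H^j(\Oh_Z)$ for $j<3$. Moreover $\rho_*\omega_X=\omega_{Z'}\oplus\Oh_{Z'}(K_{Z'}+L)$. The second summand has no higher direct images under $\si$, by relative vanishing, and its direct image is $\Oh_Z(K_Z+L_0)\otimes\si_*\Oh_{Z'}(-F')$. This gives the formula for $\chi(\omega_X)$.

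For the last statement we use the following form of the Lefschetz theorem \cite[Part II, \S1.2]{GM}. If a smooth ample divisor in a projective 3-fold avoids the singular points, it has the same fundamental group as the smooth locus. The smooth locus of $Z'$ is simply connected, because it contains $Z\setminus\{z_i\}$ as a Zariski open subset. So $D$ is simply connected. The ramification divisor of $\rho$ is ample and isomorphic to $D$. Hence the smooth locus of $X$ is simply connected, and so is $X$.
\end{proof}

\section{The starting 3-folds}\label{sec!start}
We obtain $Z$ as a complete intersection in a family of 3-folds over $\PP^3$.

\subsection{Ambient 6-folds}
\begin{dfn}
An \emph{ambient 6-fold} is a smooth projective 6-fold $V$ with $H^1(\Oh_V)=H^2(\Oh_V)=0$, together with
\begin{enumerate}
\item a surjective morphism $f\colon V\to\PP^3$ such that $K_V$ is $f$-ample;
\item an ample, base point free divisor $H$ whose linear system maps $V$ birationally onto its image.
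\end{enumerate}
We write $M$ for the pullback of a hyperplane and $Y$ for a general fibre of $f$, which may be disconnected.
\end{dfn}

For large $m$, let $Z\subset V$ be the intersection of three general members of $|H+mM|$. It is smooth, and $K_Z=(K_V+3H+3mM)|_Z$ is ample. By the Lefschetz theorem, $Z$ is connected, $H^1(\Oh_Z)=H^2(\Oh_Z)=0$ and $\pi_1(Z)=\pi_1(V)$. The map $\pi=f|_Z$ is generically finite, since $M^3Z=H^3Y>0$. Being general, $Z$ meets the open set on which $|H|$ is injective. So Proposition \ref{prop!cover} applies to $Z$ for every $\ell\ge m$.

Before any transitions are made, the double cover has invariants
\begin{align*}
\chi_0(m,\ell)&=\int_V\big(1+e^{H+\ell M}\big)\big(e^{H+mM}-1\big)^3e^{K_V}\td(V),\\
K_0^3(m,\ell)&=2\big(K_V+4H+(3m+\ell)M\big)^3(H+mM)^3 .
\end{align*}
The first formula is Riemann--Roch applied to the Koszul resolution of $\Oh_Z$. Since $M^4=0$, both expressions are polynomials of degree at most $3$ in $m$ and $\ell$. Let $\al(m,\ell)$ and $\be(m,\ell)$ be their respective cubic parts.

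\begin{lemma}\label{lem!forms}
\begin{enumerate}
\item The forms $\al$ and $\be$ are positive for real $0\le m\le\ell$ with $\ell>0$.
\item $\be(0,1)=12\al(0,1)$.
\item Both $\al(1,1)-2\chi(\omega_Y)$ and $\be(1,1)-2K_Y^3$ are universal linear combinations of the numbers $K_Y^2H$, $K_YH^2$, $H^3$ and $c_2(Y)H$, computed on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The class $M^3$ is that of $Y$, whose normal bundle is trivial. So the cubic parts are found by taking the coefficient of $M^3$, replacing $K_V$ and $\td(V)$ by $K_Y$ and $\td(Y)$, and integrating over $Y$.

Setting $m=0$ gives $\al=\ell^3H^3/6$ and $\be=2\ell^3H^3$, which is part 2. The terms not involving $H$ are $2m^3\chi(\omega_Y)$ and $2m^3K_Y^3$, which gives part 3.

The form $\be$ has positive coefficients, because $K_Y$ and $H$ are ample. For large integers $m\le\ell$ the double cover is smooth with ample canonical class, so $K_0^3\le64\chi_0$ by \cite{Yau}. Scaling and continuity give $\be\le64\al$ on the whole sector, which proves part 1.
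\end{proof}

We define the \emph{slope} of the ambient 6-fold to be $s(V)=\be(1,1)/\al(1,1)$. By part 3 it is close to $K_Y^3/\chi(\omega_Y)$, provided that $H|_Y$ is small compared with $K_Y$.

\begin{exa}\label{ex!48}
Let $Y\subset\PP^{k+3}$ be a smooth intersection of $k\ge5$ quadrics. Take $V=Y\times\PP^3$ and $H$ of bidegree $(1,1)$. On $Y$ we have
\[K_Y=(k-4)H,\qquad 2c_2(Y)=\big((k-4)^2+3k-4\big)H^2,\]
and $\chi(\omega_Y)=K_Yc_2(Y)/24$. Thus $V$ is simply connected, and $s(V)\to48$ as $k\to\infty$.
\end{exa}

\subsection{Approaching the Miyaoka--Yau line}
\begin{prop}\label{prop!64}
There are ambient 6-folds with $s(V)$ arbitrarily close to $64$.
\end{prop}

We use three known results. Let $\BB$ be the unit ball in $\CC^3$.
\begin{enumerate}
\item[(a)] The weights $\frac18(1,3,3,3,3,3)$ give a cocompact arithmetic lattice $\Gamma\subset\PU(3,1)$, defined by a Hermitian form over $\QQ(e^{2\pi i/8})$. The quotient $\BB/\Gamma$ compactifies the moduli space of six ordered points on $\PP^1$, and so is rational (Deligne and Mostow \cite{DM}).
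\item[(b)] A cocompact arithmetic lattice defined by a Hermitian form over a CM field has a torsion free subgroup of finite index with $b_1>0$ (Kazhdan \cite{Kazhdan}). It then has a torsion free subgroup $\Gamma'$ of finite index such that the Albanese map of $\BB/\Gamma'$ is an immersion (Eyssidieux; see \cite[Theorem 24]{LP}).
\item[(c)] Every finite group acts freely on some smooth complete intersection 3-fold (Serre \cite{Serre}).
\end{enumerate}
To make $H$ small we pull back by multiplication on the Albanese variety, as in Pardini's proof of the Severi inequality \cite{Pardini}.

\begin{proof}
\emph{Making the Albanese map birational.} The property in (b) passes to subgroups of finite index, so we may take $\Gamma'$ normal in $\Gamma$. Put $Y'=\BB/\Gamma'$ and $G=\Gamma/\Gamma'$. The group $G$ acts by affine automorphisms on the Albanese variety $A$, and the map $Y'\to A$ is equivariant.

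Let $a\colon Y_1\to A$ be the normalisation of the image. Every local branch of the image is the isomorphic image of a germ of $Y'$. Hence $Y_1$ is smooth and $Y'\to Y_1$ is \'etale. It follows that $K_{Y_1}$ is ample and $K_{Y_1}^3=64\chi(\omega_{Y_1})$. The group $G$ acts on $Y_1$, and $Y_1/G$ is unirational by (a).

\emph{A small invariant polarisation.} For $n\ge1$ put
\[Y_n=\{(y,x)\in Y_1\times A\mid a(y)=nx\}.\]
The first projection $q_n\colon Y_n\to Y_1$ is \'etale, and $Y_n$ is connected because $\pi_1(Y_1)\to\pi_1(A)$ is surjective. The second projection $a_n\colon Y_n\to A$ is finite and birational onto its image.

Let $G_n$ be the group of pairs $(g,h)$, where $g\in G$ and $h$ is an affine automorphism of $A$ with $nh(x)=g(nx)$. This is an extension of $G$ by the $n$-torsion subgroup $A[n]$. It acts on $Y_n$, with quotient $Y_1/G$.

Fix a very ample divisor $\Theta$ on $A$. By the theorem of the square, the linear equivalence class of $n\Theta$ is invariant under $A[n]$. Choose a lift $(g,h_g)$ of each $g\in G$. Then the linear equivalence class of $\sum_gh_g^*(n\Theta)$ is invariant under $G_n$. Let $H_n$ be its pullback by $a_n$. It is ample and base point free, and defines a birational map.

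Put $\Theta_0=\sum_gg^*\Theta$. Multiplication by $n$ acts as $n^2$ on numerical divisor classes of $A$, so
\begin{equation}\label{eq!small}
H_n\equiv n\,a_n^*\Theta_0\equiv\frac1n\,q_n^*a^*\Theta_0 .
\end{equation}

\emph{Removing the holomorphic forms.} The lifts of elements of $G_n$ to the line bundle $\Oh(H_n)$ form a central extension of $G_n$ by $\CC^*$. Those acting on $H^0(H_n)$ with determinant $1$ form a finite group $\widetilde G$, which surjects onto $G_n$. By (c), choose a smooth complete intersection 3-fold $U$ on which $\widetilde G$ acts freely, and set
\[V=(Y_n\times U)/\widetilde G .\]
This is a smooth projective 6-fold. Since $H^1(\Oh_U)=H^2(\Oh_U)=0$, the K\"unneth formula gives
\[H^j(\Oh_V)=H^j(\Oh_{Y_n})^{G_n}=H^j(\Oh_{Y_1/G})\qquad(j=1,2).\]
These groups vanish, as $Y_1/G$ is unirational with rational singularities.

The map $V\to U/\widetilde G$ is an \'etale locally trivial bundle with fibre $Y_n$. Let $f$ be its composite with a finite map $U/\widetilde G\to\PP^3$. Then $K_V$ is $f$-ample.

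The line bundle $\Oh(H_n)$ descends to $V$. Twist it by a sufficiently ample line bundle from $U/\widetilde G$, and let $H$ be the resulting divisor. Then $H$ is ample, its sections restrict onto $H^0(H_n)$ on every fibre, and they separate distinct fibres. Thus $V$ is an ambient 6-fold, and $(Y,H|_Y)$ is a disjoint union of copies of $(Y_n,H_n)$.

Both $K_{Y_n}$ and $c_2(Y_n)$ are pulled back by $q_n$. By \eqref{eq!small}, each of the four numbers in Lemma \ref{lem!forms}(3) is therefore $O(K_Y^3/n)$. Hence $s(V)\to64$ as $n\to\infty$.
\end{proof}

\section{Filling in the geography}\label{sec!proof}
We choose a double cover that slightly overshoots the required invariants, insert the basket, and then remove the excess using Example \ref{ex!ordinary}.

\begin{lemma}\label{lem!coins}
Let $x,y$ be integers with $x+51\le y\le2x$. Then $(x,y)$ is a sum of at most $x$ vectors taken from $(1,1)$, $(4,8)$ and $(10,27)$.
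\end{lemma}

\begin{proof}
Choose $k_5\in\{0,1,2,3\}$ congruent to $y-x$ modulo $4$. Put $k_4=(y-x-17k_5)/4$ and $k_3=2x-y+7k_5$. These are nonnegative integers, and
\[(x,y)=k_3(1,1)+k_4(4,8)+k_5(10,27).\]
The first coordinate bounds the number of terms.
\end{proof}

\subsection{Proof of Theorem \ref{thm!main}}
Fix an ambient 6-fold with $s(V)>64-\ep$, using Proposition \ref{prop!64}. For the simply connected statement, use instead Example \ref{ex!48} with $s(V)>48-\ep$; at the end we take the smaller of the two values of $\delta$. In either case our triple satisfies $12+\ep\le K^3/\chi<s(V)$.

Consider the real sector $0\le m\le\ell$. By Lemma \ref{lem!forms}, homogeneity and the intermediate value theorem, its image under $(\al,\be)$ contains every positive vector whose slope lies between $12$ and $s(V)$. By compactness there is a constant $C$, depending only on $V$ and $\ep$, such that on this sector
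\begin{equation}\label{eq!compare}
\ell^3/C\le\al\le C\ell^3,\qquad\text{and}\qquad \ell\le Cm\ \text{ whenever }\ \be\ge(12+\ep/2)\al .
\end{equation}
We choose $\eta>0$ small in terms of $\ep$ and $C$, and then $\delta>0$ small in terms of $\eta$ and $V$. Note that $\chi\ge1/\delta$, so we may assume that $\chi$ is as large as we like.

\paragraph{The starting point.}
The vector $\big((1+2\eta)\chi,\ K^3+6\eta\chi\big)$ has slope between $12+\ep/2$ and $s(V)$. It is therefore the value of $(\al,\be)$ at a real point of the sector. Round both coordinates of that point up to integers $m\le\ell$. By \eqref{eq!compare}, both are comparable to $\chi^{1/3}$, and $\ell^3\ge\chi/C$. In particular $m$ is large enough to define $Z$, and
\[\chi_0(m,\ell)=(1+2\eta)\chi+O(\chi^{2/3}),\qquad K_0^3(m,\ell)=K^3+6\eta\chi+O(\chi^{2/3}).\]

\paragraph{The basket.}
For each point of $\Be$, take the model of Proposition \ref{prop!model}. The sizes satisfy
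\[\sum n_i^3\le224^3\sum_{\Be}r^{12}\le224^3\delta\chi .\]
So Proposition \ref{prop!cover} gives a canonical 3-fold $X_1$ with basket $\Be$. Put
\[x=\chi(\omega_{X_1})-\chi,\qquad y=\tfrac12(K_{X_1}^3-K^3).\]
Both $X_1$ and our triple satisfy \eqref{eq!RR} with the same basket, so $y$ is an integer. By \eqref{eq!cost}, each coordinate of the total cost of these models is at most $224^3\delta\chi$. Hence, for small $\delta$,
\[|x-2\eta\chi|\le\eta\chi/4,\qquad|y-3\eta\chi|\le\eta\chi/4 .\]

\paragraph{The excess.}
It follows that $y-x\ge\eta\chi/2\ge51$ and $2x-y\ge\eta\chi/4$. By Lemma \ref{lem!coins}, the pair $(x,y)$ is the total cost of at most $3\eta\chi$ models from Example \ref{ex!ordinary}, each of size at most $5$. Add these to the list. The enlarged list satisfies
\[\sum n_i^3\le(224^3\delta+375\eta)\chi\le\frac{\chi}{24^3C}\le(\ell/24)^3 .\]
A second application of Proposition \ref{prop!cover} gives a canonical 3-fold $X$ with singularities $\Be$, with $\chi(\omega_X)=\chi$ and $K_X^3=K^3$. By \eqref{eq!RR} it also has the required $P_2$. It satisfies $H^1(\Oh_X)=H^2(\Oh_X)=0$, and it is simply connected if $V$ is.

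\paragraph{The canonical ring.}
Kawamata--Viehweg vanishing and duality now give $H^j(X,kK_X)=0$ for $j=1,2$ and all $k\in\ZZ$. Thus $R=R(X,K_X)$ is Cohen--Macaulay. Its canonical module is $R(1)$, so it is Gorenstein \cite{Watanabe}. The index one covers of the singular points of $X$ are smooth, so $\Spec R$ is smooth away from its vertex. That is, $X$ is quasismooth. \qed

\subsection{Proof of Corollary \ref{cor!volumes}}
Write $v\equiv\sum k_i/q_i\bmod\ZZ$, with $0\le k_i<q_i$. Let $\Be$ contain $k_i$ points $\frac1{q_i}(1,-1,1)$ for each $i$. Then $v+\sum_{\Be}b(r-b)/r$ is an integer. After adding two points $\frac12(1,1,1)$ if necessary, it is even.

Put $\chi=\lfloor v/20\rfloor$, and define the integer $P_2$ by \eqref{eq!RR} with $K^3=v$. Since $\sum_{\Be}r^{12}\le2^{13}+\sum q_i^{13}$, Theorem \ref{thm!main} applies with $\ep=1$ once the constant $C$ of the corollary is large enough.

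For the last statement, let $N$ be the least common multiple of $1,\dots,t$, so that $N\ge2^{t-1}$. We have shown that every multiple of $1/N$ exceeding $2Ct^{14}$ is a volume. Now take $t$ to be a small constant times $v^{1/14}$. \qed

\subsection{Proof of Corollary \ref{cor!web}}
A K3 transition in a surface $S$ adds to the basket one point of index $r$ for each $A_{r-1}$ singularity of $S$ \cite[Theorem 2.1]{Coughlan}. The Picard number of the resolved K3 surface is at most $20$, so $r\le20$. Therefore the points of index greater than $20$ are the same throughout a connected component of the web. By Theorem \ref{thm!main}, every finite list of such points occurs on a 3-fold of the required kind. \qed

\end{document}
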